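\documentclass[twocolumn, aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Depinning at the upper critical dimension beyond the leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a driven elastic interface with random field disorder at the upper critical dimension $d_c=4$ by matching the two-loop functional renormalization group to the motion at finite velocity. We express the force-velocity characteristics through the value and the cusp of the quasi-static force correlator, with a relative error of order $|\ln f|^{-2}$, where $f=F/F_c-1$. Asymptotically $\mathrm{v}\propto fY^{2/9}$ with $Y-0.371\ln Y=\ln (f_0/f)$. The scale $f_0$ and the amplitude of the next correction, which is of order $Y^{-1.289}$, follow from the structure factor at the threshold through universal ratios. We also derive an exact inequality, valid for any disorder strength, which bounds the height fluctuations of either a typical point or the avalanche epicenters from below by $(\ln L)^{1/3}$.
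\end{abstract}

\maketitle

Domain walls in magnets, fluid fronts in porous media, cracks and geological faults can all be modeled as elastic interfaces moving through quenched disorder \cite{fisher,review}. At zero temperature such an interface stays pinned until the driving force $F$ reaches a threshold $F_c$. The onset of motion is a critical phenomenon, with a diverging correlation length $L_{\mathrm v}$ and a rough critical configuration. Its description requires the functional renormalization group (FRG), because the correlator of the pinning force develops a cusp on large scales \cite{nstl,nf}. The expansion in $\varepsilon=4-d$ has been carried to two loops in Ref.~\cite{lwc} and, for the roughness exponent, to three loops in Ref.~\cite{sw}.

At $d=4$ the FRG becomes asymptotically exact. Fedorenko and Stepanow \cite{fs} found that the displacement correlation function, the velocity and the correlation length behave as
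\begin{eqnarray}
&&B(x)\sim(\ln x)^{2/3},\qquad \mathrm v\sim f|\ln f|^{2/9}, \notag\\
&&L_{\mathrm v}\sim f^{-1/2}|\ln f|^{1/6}, \label{lead}
\end{eqnarray}
where $f=\delta F/F_c$ and $\delta F=F-F_c$. They also gave a two-loop formula for $\mathrm v(f)$, but left open the scale in the logarithm and the corrections to scaling. The quasi-static correlator at $d=4$ and its stability were examined further by Le Doussal and Wiese \cite{lw}. Husemann and Wiese \cite{hw} computed the correction-to-scaling exponent for $d<4$ to two loops. To our knowledge the force-velocity characteristics at $d=4$ has not been taken beyond Ref.~\cite{fs}. Yet simulations reach only $|\ln f|\lesssim5$ \cite{roters}, where the missing terms matter, as they do in directed percolation \cite{js}.

In this paper we supply these terms. Our main results are Eqs.~(\ref{main1}) and (\ref{main2}), which give $\mathrm v(f)$ in terms of measurable quasi-static quantities, and their asymptotic form (\ref{vY})--(\ref{ratio}). The latter corrects the two-loop formula of Ref.~\cite{fs}. At the end we derive the inequality (\ref{ineq}), which does not rely on perturbation theory.

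The interface is pulled by a spring and obeys
\begin{equation}
\lambda\,\partial_t z=\gamma\nabla^2z+\gamma m^2(\mathrm vt-z)+g(x,z). \label{motion}
\end{equation}
Here $\lambda$ is the friction coefficient, $\gamma$ is the stiffness, and $F=\gamma m^2\langle \mathrm vt-z\rangle$ is the mean driving force. Constant-force driving is recovered for $m\to0$. The random force is Gaussian, with zero mean and
\begin{equation}
\langle g(x,z)g(x',z')\rangle=\delta^{(4)}(x-x')\Delta_b(z-z').
\end{equation}
The bare correlator $\Delta_b$ is non-negative and decays rapidly, with $c=\int\Delta_b\,dz>0$. The ultraviolet cutoff is $\Lambda_0$.

For $\mathrm v\to0$ the theory is described by the renormalized friction $\lambda_l=\partial F/\partial\mathrm v$ and the renormalized correlator $\Delta_l(z)$, where $l=\ln(\Lambda_0/m)$. The correlator can be measured from the fluctuations of the center of mass \cite{rosso}. We absorb into $\Delta_l$ the factor $K_4/\gamma^2$, with $K_4=1/8\pi^2$, and define
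\begin{equation}
D_n=\Delta_l^{(n)}(0^+),\qquad \xi=\frac{D_0}{|D_1|},\qquad \alpha=\frac{D_1^2}{D_0}.
\end{equation}
Thus $\xi$ is the range of the correlator and $\alpha$ is the dimensionless coupling. The two-loop flow equations of Ref.~\cite{lwc} read, at $d=4$ and for $z>0$,
\begin{eqnarray}
\frac{d\Delta_l}{dl}&=&\frac12\frac{d^2}{dz^2}\Big[-(\Delta_l-D_0)^2 \notag\\
&&{}+(\Delta_l-D_0)\Delta_l'^2+D_1^2\Delta_l\Big], \label{flow}\\
\frac{d\ln\lambda_l}{dl}&=&-D_2+D_2^2+\left(\tfrac32-\ln2\right)D_1D_3. \label{fric}
\end{eqnarray}
Expanding Eq.~(\ref{flow}) around $z=0^+$ gives
\begin{eqnarray}
d\ln D_0/dl&=&-\alpha(1-3D_2), \label{D0}\\
d\ln|D_1|/dl&=&-3D_2+6D_2^2+4D_1D_3. \label{D1}
\end{eqnarray}

To one loop Eq.~(\ref{flow}) has the self-similar solution $\Delta_l=\alpha\xi^2\rho(u)$, $u=z/\xi$ \cite{fs}, where
\begin{equation}
(1-\rho)\rho'=-u\rho,\qquad \rho=1-u+\frac{u^2}{3}-\frac{u^3}{36}+\dots \label{rho}
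\end{equation}
On this solution $D_2=2\alpha/3$, $D_1D_3=\alpha^2/6$ and $d\alpha/dl=-3\alpha^2$. As in Refs.~\cite{fs,lw}, we take it to attract short-ranged bare correlators. Since $\rho$ is a Lambert function, it has the expansion $\rho=\sum_{j\ge1}p_je^{-ju^2/2}$ with $p_j=j^{j-1}e^{-j}/j!$ \cite{corless}. Therefore
\begin{equation}
\int_0^\infty u^{s-1}\rho\,du=2^{s/2-1}\Gamma(s/2)Z(s/2), \label{mellin}
\end{equation}
where $Z(s)=\sum_jp_jj^{-s}$.

We first determine how this solution is approached. We put $\Delta_l=\alpha\xi^2[\rho(u)+\alpha y(u)]$, where the definitions of $\alpha$ and $\xi$ require $y(0)=y'(0)=0$, and write
\begin{equation}
d\alpha/dl=-3\alpha^2+b\alpha^3. \label{beta}
\end{equation}
Equation (\ref{D0}) gives $d\ln D_0/dl=-\alpha+2\alpha^2$, so that $d\ln\xi/dl=\alpha+(1-b/2)\alpha^2$. The next order of Eq.~(\ref{flow}) is then
\begin{equation}
L_3y+S=2\rho-(1-b/2)u\rho', \label{y}
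\end{equation}
with
\begin{eqnarray}
L_ky&=&[(1-\rho)y]''+uy'+(k+1)y, \notag\\
S&=&\tfrac12\left[(1+u^2)\rho+u\rho'\right]''.
\end{eqnarray}
We have used Eq.~(\ref{rho}) to simplify $S$. The same equation shows that $L_k[\rho\psi/(1-\rho)]=(\rho\psi')'-k\rho'\psi/u$ for any $\psi$. In particular, $\psi=-u^2$ gives $L_k(u\rho')=-2\rho+(k-2)u\rho'$. Setting $y+(1-b/2)u\rho'=\rho\psi/(1-\rho)$, we turn Eq.~(\ref{y}) into
\begin{equation}
(\rho\psi')'-k\rho'\psi/u=b\rho-S \label{SL}
\end{equation}
with $k=3$ and $\psi=O(u^2)$ at the origin.

For a generic value of $b$ the solution yields $y\sim u^{-4}$ at large $u$. The flow is purely diffusive there and cannot produce such a tail from a short-ranged correlator. Hence $\psi$ may grow at most as a power, and this condition fixes $b$. The expansion in pure powers of $1/l$ used in Ref.~\cite{fs} amounts to putting $b=0$.

The corrections to scaling follow from the same equation. A change of shape proportional to $\alpha^{k/3}y_k(u)$, with $y_k(0)=y_k'(0)=0$, changes $d\ln\xi/dl$ at relative order $\alpha^{k/3}$. Linearizing the one-loop flow then gives $L_ky_k\propto u\rho'$. After adding a multiple of $u\rho'$ to $y_k$, this becomes Eq.~(\ref{SL}) with $S=0$ and an arbitrary constant in place of $b$. The solution $\psi=u^2$ at $k=2$ corresponds to $y_k=0$ and has to be discarded.

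To solve both problems we take $\psi=\sum_{j=2}^{n+1}c_ju^j$ and project Eq.~(\ref{SL}) on $u^i$, $i=0,\dots,n$. Integration by parts gives
\begin{equation}
\sum_{j=2}^{n+1}\left[k(i+j-1)-ij\right]\mu_{i+j-2}\,c_j=b\mu_i-S_i, \label{gal}
\end{equation}
where $\mu_i=\int_0^\infty u^i\rho\,du$, $S_0=1$, $S_1=1/2$, and $S_i=i(i-1)[\mu_i-(i-2)\mu_{i-2}]/2$ for $i\ge2$. By Eq.~(\ref{mellin}), the moments $\mu_0,\mu_2,\dots,\mu_8$ are $0.77530425$, $0.55875191$, $1.50219496$, $7.1824375$ and $49.287173$. The moments $\mu_1,\mu_3,\dots,\mu_9$ are $1/2$, $5/6$, $28/9$, $1631/90$ and $143.03259$.

\begin{table}
\caption{The value of $b$ from Eq.~(\ref{gal}) at $k=3$, and the two lowest roots $k\neq2$ of the determinant of the homogeneous system.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$ & 2 & 3 & 4 & 5\\ \hline
$b$ & $-0.111$ & $-0.1623$ & $-0.1674$ & $-0.1678$\\
$3\omega$ & $4.076$ & $3.870$ & $3.867$ & $3.867$\\
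$3\omega'$ & -- & $6.30$ & $5.71$ & $5.68$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results in Table I converge rapidly to
\begin{equation}
b=-0.168,\qquad \omega=1.289,\qquad \omega'\simeq1.9, \label{numbers}
\end{equation}
and the corrections to scaling decay as $l^{-\omega}$, $l^{-\omega'},\dots$. We do not claim these quasi-static numbers as new. For $d<4$ Eq.~(\ref{beta}) acquires the term $\varepsilon\alpha$ and gives the correction-to-scaling exponent $\varepsilon-b\varepsilon^2/9$. This agrees with the value $\varepsilon+0.0186\varepsilon^2$ found by shooting in Ref.~\cite{hw}. Subleading modes can also be constructed in that way \cite{hw,review}.

Leaving aside the corrections to scaling for a moment, we integrate the flow and obtain
\begin{eqnarray}
\ln(\Lambda_*/m)&=&1/(3\alpha)-(b/9)\ln\alpha, \label{m}\\
\xi&=&\xi_*\alpha^{-1/3}\left[1+(b-6)\alpha/18\right], \label{xi}
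\end{eqnarray}
where $\Lambda_*$ and $\xi_*$ are non-universal constants. Then $D_0=\alpha\xi^2$ and $|D_1|=\alpha\xi$. The leading correction to scaling multiplies $D_0$ by $1+Al^{-\omega}$, with a third constant $A$. Since $dD_0/dl=-D_1^2$ to one loop, it multiplies $|D_1|$ by $1+(1+3\omega)Al^{-\omega}/2$.

We now calculate the structure factor $B(q)=\langle z_qz_{-q}\rangle$ at the threshold. To one loop the disorder at momentum $q$ is corrected by $-D_1^2$ times the bubble $\int_p p^{-2}(p+q)^{-2}$ \cite{lwc}. This bubble exceeds $\int_p(p^2+m^2)^{-2}$ by $K_4\ln(em/q)$, so that
\begin{equation}
K_4q^4B(q)=D_0-D_1^2\ln(em/q).
\end{equation}
We choose $m=q/e$ and introduce $X=1/(3\alpha)+(6-b)/9$. Equations (\ref{m}) and (\ref{xi}) then give
\begin{eqnarray}
&&B(q)=\frac{\xi_*^2}{K_4q^4(3X)^{1/3}}\left[1+AX^{-\omega}+\dots\right], \label{Bq}\\
&&X+(b/9)\ln X=\ln(q_0/q), \label{X}
\end{eqnarray}
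with $\ln(q_0/\Lambda_*)=1+(6-b)/9-(b/9)\ln3$. Here and below the dots stand for terms of order $l^{-\omega'}$.

In the Fourier transform to $B(x)=\langle[z(x)-z(0)]^2\rangle$, the angular average of $1-\cos(q\cdot x)$ is $1-2J_1(qx)/qx$. To the present accuracy it acts as a sharp cutoff at $q=2e^{1/2-\gamma_E}/x$, where $\gamma_E$ is Euler's constant. With $X$ taken at this momentum,
\begin{equation}
B(x)=B_0+\xi_*^2(3X)^{2/3}\left[1-\frac{2b}{9X}+O(X^{-\omega})\right]. \label{Bx}
\end{equation}
The constant $B_0$ comes from short scales and is the largest correction to the first law in Eq.~(\ref{lead}).

To obtain the force-velocity characteristics we need the friction $\lambda_l$ and the scale at which the motion stops its flow. The one-loop terms cancel between Eqs.~(\ref{fric}) and (\ref{D1}), a fact which underlies the one-loop dynamic exponent of Ref.~\cite{nstl}. What remains is
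\begin{eqnarray}
\frac{d}{dl}\ln\frac{\lambda_l}{|D_1|^{1/3}}&=&-D_2^2+\left(\tfrac16-\ln2\right)D_1D_3+O(\alpha^3) \notag\\
&=&\frac{5+2\ln2}{36}\,\frac{d\alpha}{dl}+O(l^{-3}). \label{sum}
\end{eqnarray}
In the second line we have inserted the self-similar values. This is allowed because every deviation from them, including the corrections to scaling, is at most of relative order $1/l$. Hence $\lambda_l\propto|D_1|^{1/3}[1+(5+2\ln2)\alpha/36+O(l^{-2})]$.

In Ref.~\cite{fs} the stopping scale was estimated by a scaling argument, which leaves an error of relative order $1/l$ in the velocity. We determine it by matching. To first order in the disorder the force at finite velocity is \cite{nstl,cgl}
\begin{eqnarray}
F&=&\lambda\mathrm v-\frac\gamma2\int_0^{\Lambda_0^2}\frac{s\,ds}{s+m^2} \notag\\
&&\times\int_0^\infty d\tau\,e^{-\tau}\Delta'\!\left(\frac{\lambda\mathrm v\tau}{\gamma(s+m^2)}\right), \label{Fv}
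\end{eqnarray}
where $s$ is the squared loop momentum and $\Delta$ is in the same units as $\Delta_l$. For $\mathrm v\to0$ at fixed $m$ the term linear in $\mathrm v$ gives
\begin{equation}
\lambda_l=\lambda\left\{1-\tfrac12D_2\left[\ln(\Lambda_0^2/m^2)-1\right]\right\}. \label{lm}
\end{equation}
At $m=0$ we subtract the threshold force and change the variable to $z=\lambda\mathrm v\tau/\gamma s$. Two integrations by parts give, for small $z_{\min}$,
\begin{equation}
\int_{z_{\min}}^\infty\frac{\Delta'(z)-D_1}{z^2}\,dz=D_2\left[1+\ln\frac{\hat\xi}{z_{\min}}\right],
\end{equation}
where $D_2\ln\hat\xi=-\int_0^\infty\Delta'''(z)\ln z\,dz$. Using $z_{\min}=\lambda\mathrm v\tau/\gamma\Lambda_0^2$ and $\int_0^\infty\tau e^{-\tau}\ln\tau\,d\tau=1-\gamma_E$, we find
\begin{equation}
\delta F=\lambda\mathrm v\left\{1-\tfrac12D_2\left[\gamma_E+\ln(\gamma\Lambda_0^2\hat\xi/\lambda\mathrm v)\right]\right\}. \label{F0}
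\end{equation}

We now eliminate the bare friction between Eqs.~(\ref{lm}) and (\ref{F0}). The cutoff drops out, and
\begin{equation}
\frac{\delta F}{\lambda_l\mathrm v}=1+\frac{D_2}{2}\left[\ln\frac{\lambda_l\mathrm v}{\gamma m^2\hat\xi}-1-\gamma_E\right]+O(\alpha^2).
\end{equation}
This is a renormalized expansion for the massless moving interface, in which $m$ is an arbitrary reference scale. Choosing $m$ so that the bracket vanishes removes the large logarithms and gives $\delta F=\lambda_l\mathrm v[1+O(\alpha^2)]$.

It suffices to evaluate $I=\ln(\hat\xi/\xi)$ on the self-similar solution. By Eq.~(\ref{mellin}),
\begin{eqnarray}
\int_0^\infty u^t\rho'''du&=&-t(t-1)(t-2)\,2^{t/2-2} \notag\\
&&\times\Gamma(t/2-1)Z(t/2-1).
\end{eqnarray}
The value at $t=0$ shows that $Z(-1)=-2/3$. The logarithmic derivative at $t=0$ gives
\begin{equation}
I=-1+\tfrac12(\ln2-\gamma_E)-\tfrac34Z'(-1)=0.1341.
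\end{equation}
Here $Z'(-1)=-1.4348$ follows from the convergent form $\zeta_R'(1/2)/\sqrt{2\pi}-\sum_j[jp_j-(2\pi j)^{-1/2}]\ln j$, where $\zeta_R$ is the Riemann function.

Collecting these results, we arrive at the force-velocity characteristics in parametric form,
\begin{eqnarray}
\delta F&=&C\gamma m^2\xi,\qquad C=e^{1+\gamma_E+I}=5.536, \label{main1}\\
\mathrm v&=&\frac{M\,\delta F}{|D_1|^{1/3}}\left[1-\frac{5+2\ln2}{36}\,\alpha+O(l^{-2})\right]. \label{main2}
\end{eqnarray}
The constant $M$ sets the unit of time. Apart from it, these equations contain only $\Delta_l(0)$ and $\Delta_l'(0^+)$. They do not involve $b$, $\omega$ or $\omega'$, and they include all corrections to scaling down to the stated error. A quasi-static measurement at mass $m$ thus predicts the velocity at the force (\ref{main1}).

For a weak bare correlator which already has a cusp, the amplitudes are determined as well. Both $\lambda_l|D_1|^{-1/3}$ and $\int\Delta_l\,dz$ are conserved to one loop. To leading order in the bare coupling, therefore, $M=|K_4\Delta_b'(0^+)/\gamma^2|^{1/3}/\lambda$ and $\xi_*^3=K_4c/(2\mu_0\gamma^2)$. The second relation is equivalent to that of Ref.~\cite{fs}.

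To make the asymptotic behavior explicit, we insert Eq.~(\ref{xi}) into Eq.~(\ref{main2}). This gives $\mathrm v/f\propto\alpha^{-2/9}(1-\theta\alpha)$ with $\theta=(3+6\ln2+2b)/108$. Equations (\ref{m}) and (\ref{main1}) give
\begin{equation}
\delta F=C\gamma\xi_*\Lambda_*^2\,\alpha^{-\kappa}e^{-2/(3\alpha)}[1+O(\alpha)],
\end{equation}
with $\kappa=1/3-2b/9$. In terms of $Y=2/(3\alpha)-3\theta$, and with the correction to scaling restored, we obtain
\begin{eqnarray}
&&\mathrm v\propto fY^{2/9}\left[1-\frac{1+3\omega}{6}A\left(\frac Y2\right)^{-\omega}+\dots\right], \label{vY}\\
&&Y-\kappa\ln Y=\ln(f_0/f),\qquad \kappa=0.371. \label{Y}
\end{eqnarray}
The constant $A$ is the same as in Eq.~(\ref{Bq}), and $f_0F_c=C\gamma\xi_*\Lambda_*^2(3/2)^\kappa e^{-3\theta}$. Eliminating $\Lambda_*$ in favor of $q_0$ leaves the universal ratio
\begin{eqnarray}
\frac{f_0F_c}{\gamma\xi_*q_0^2}&=&\frac{3^{1/3}}{\sqrt2}\exp\left[\gamma_E+I-\frac{29}{12}+\frac{3+4\ln2}{18}\,b\right] \notag\\
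&=&0.176. \label{ratio}
\end{eqnarray}
The correlation length is $1/m$ up to a numerical factor, so that $L_{\mathrm v}\propto f^{-1/2}Y^{1/6}[1+O(1/Y)]$.

Expanding Eq.~(\ref{vY}) in $\ell=\ln(f_0/f)$ gives
\begin{equation}
\mathrm v\propto f\ell^{2/9}\left[1+0.082\,\frac{\ln\ell}{\ell}+O(\ell^{-\omega})\right].
\end{equation}
The two-loop formula of Ref.~\cite{fs} corresponds to $\kappa=1/3$, with $f_0$ undetermined. Three-loop terms would enter Eq.~(\ref{vY}) only at order $Y^{-2}$, which is smaller than the non-universal term $Y^{-\omega}$. No higher order of the FRG can therefore sharpen the law $\mathrm v\propto fY^{2/9}$ unless the amplitude $A$ is also taken into account.

The simulations of Ref.~\cite{roters} were fitted to $\mathrm v/f\sim|\ln f|^\phi$ and first gave $\phi=0.40\pm0.09$. According to Eq.~(\ref{vY}), even for $A=0$ such a fit measures $\phi=(2/9)|\ln f|/(Y-\kappa)$, which depends on $f_0$ throughout the accessible range. Equation (\ref{ratio}) allows a sharper test. Once $\xi_*$, $q_0$ and $A$ have been extracted from the pinned interface, the shape of $\mathrm v(f)$ has no free parameter.

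The form (\ref{Y}) also applies to long-range elasticity $|q|$ at $d_c=2$, the case relevant to faults. There the two-loop term of Eq.~(\ref{flow}) is multiplied by $4\ln2$ \cite{lwc}, and $\delta F\propto m\xi$. The same steps give $\mathrm v\propto fY^{2/9}$ with $\kappa=1/3-(4\ln2)b/9=0.385$.

All of the above is a perturbative calculation, which assumes that the flow reaches weak coupling. In the remaining part of this paper we derive a bound which is free of this assumption. It is in the spirit of the bounds of Refs.~\cite{ccfs,aw}, but resolves the logarithm. For the equilibrium interface, rigorous bounds in $d=4$ were obtained by other methods in Ref.~\cite{dep}.

Consider the steady state of Eq.~(\ref{motion}) for $\mathrm v\to0$ on a finite periodic lattice of size much larger than $1/m$. Let $z_0$ be the height at the origin and $W^2$ its variance. Define the response of the averaged height to a change of the random force,
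\begin{equation}
K_x(z)=\delta\langle z_0\rangle/\delta g(x,z).
\end{equation}
By the no-passing rule \cite{middleton} an additional positive force can only advance the interface, so $K_x(z)\ge0$. By the tilt symmetry a force which does not depend on $z$ only shifts the distribution of the heights. Hence $\int K_x(z)\,dz=G(x)$, where $G$ is the Green function of $\gamma(m^2-\nabla^2)$.

It follows that $K_x/G(x)$ is a probability distribution. It is the distribution of the height at which the point $x$ is pinned, each sample being weighted by the advance at the origin which a push at $x$ triggers. We denote its standard deviation by $H_x$. Then $H=\max_xH_x$ measures the height fluctuations of the avalanche epicenters.

Gaussian integration by parts gives $\langle z_0g(x,z)\rangle=\int\Delta_b(z-z')K_x(z')\,dz'$. The variable $T=\sum_x\int K_x(z)g(x,z)\,dz$ therefore has zero mean and satisfies $\langle z_0T\rangle=\langle T^2\rangle$. The Schwarz inequality yields
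\begin{equation}
W^2\ge\langle T^2\rangle=\sum_x\int\frac{dp}{2\pi}\,\tilde\Delta_b(p)\,|\tilde K_x(p)|^2,
\end{equation}
where the tilde denotes the Fourier transform in $z$, and $\tilde\Delta_b\ge0$. From $\cos t\ge1-t^2/2$ we have $|\tilde K_x|\ge G(x)(1-p^2H^2/2)$ and $\tilde\Delta_b\ge c(1-p^2a^2/2)$, where $a^2=c^{-1}\int z^2\Delta_b\,dz$. The integrand is thus at least $cG(x)^2[1-p^2(H^2+a^2)/2]^2$ wherever the bracket is positive. Integrating over this range of $p$, we obtain
\begin{equation}
W^2\sqrt{H^2+a^2}\ge\frac{8\sqrt2}{15\pi}\,c\sum_xG(x)^2. \label{ineq}
\end{equation}

In four dimensions $\sum_xG(x)^2=K_4l/\gamma^2+O(1)$. For all sufficiently small $m$ and any disorder strength, therefore,
\begin{equation}
\max(W,H)\ge0.62\left(K_4c\,l/\gamma^2\right)^{1/3}. \label{bound}
\end{equation}
For weak disorder Eq.~(\ref{Bx}) gives $W\simeq\xi/\sqrt2\simeq0.88(K_4c\,l/\gamma^2)^{1/3}$. The bound thus has the exponent predicted by the FRG and $70\%$ of its amplitude. If the epicenters fluctuate no more than a constant times a typical point, it implies that the roughness at depinning is at least that of Eq.~(\ref{lead}). We have not proved this last property, so Eq.~(\ref{bound}) is not a proof of the law for $W$ alone.

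In conclusion, we have determined the force-velocity characteristics at the upper critical dimension up to terms of relative order $|\ln f|^{-2}$, in terms of two measurable numbers of the quasi-static correlator. We have obtained the universal coefficient of the $\ln|\ln f|$ term, and have related the scale of the logarithm and the leading correction to scaling to the structure factor of the pinned interface. An exact inequality shows that the height fluctuations at depinning cannot stay bounded in four dimensions at both typical points and epicenters, whatever the strength of the disorder.

\begin{thebibliography}{99}
\bibitem{fisher} D. S. Fisher, Phys. Rep. \textbf{301}, 113 (1998).
\bibitem{review} K. J. Wiese, Rep. Prog. Phys. \textbf{85}, 086502 (2022).
\bibitem{nstl} T. Nattermann, S. Stepanow, L.-H. Tang, and H. Leschhorn, J. Phys. II (France) \textbf{2}, 1483 (1992).
\bibitem{nf} O. Narayan and D. S. Fisher, Phys. Rev. B \textbf{48}, 7030 (1993).
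\bibitem{lwc} P. Le Doussal, K. J. Wiese, and P. Chauve, Phys. Rev. B \textbf{66}, 174201 (2002).
\bibitem{sw} M. N. Semeikin and K. J. Wiese, arXiv:2310.12801.
\bibitem{fs} A. A. Fedorenko and S. Stepanow, Phys. Rev. E \textbf{67}, 057104 (2003); cond-mat/0209171.
\bibitem{lw} P. Le Doussal and K. J. Wiese, Phys. Rev. E \textbf{68}, 046118 (2003).
\bibitem{hw} C. Husemann and K. J. Wiese, arXiv:1707.09802.
\bibitem{roters} L. Roters, S. L\"ubeck, and K. D. Usadel, Phys. Rev. E \textbf{66}, 026127 (2002).
\bibitem{js} H.-K. Janssen and O. Stenull, Phys. Rev. E \textbf{69}, 016125 (2004).
\bibitem{rosso} A. Rosso, P. Le Doussal, and K. J. Wiese, Phys. Rev. B \textbf{75}, 220201(R) (2007).
\bibitem{corless} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey, and D. E. Knuth, Adv. Comput. Math. \textbf{5}, 329 (1996).
\bibitem{cgl} P. Chauve, T. Giamarchi, and P. Le Doussal, Phys. Rev. B \textbf{62}, 6241 (2000).
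\bibitem{ccfs} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
\bibitem{aw} M. Aizenman and J. Wehr, Phys. Rev. Lett. \textbf{62}, 2503 (1989).
\bibitem{dep} B. Dembin, D. Elboim, and R. Peled, arXiv:2504.10379.
\bibitem{middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\end{thebibliography}

\end{document}
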